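\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\jt}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The exact limit of finite-dimensional asymptotics for the compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately finitely many parameters can describe the long-time behavior of small localized solutions of the compressible Navier--Stokes equations in $\R^3$. Every such solution is approximated in $L^2$ by a member of an $80$-dimensional family, with error $O(t^{-9/4}(\log t)^{1-\gamma'})$ for all $\gamma'<\gamma$. The exponent $\gamma$ depends on the total mass and momentum through an explicit integral operator on the sphere. The leading part of the error is a third order diffusion wave whose coefficients obey a scaling law under $t\mapsto t^2$ and carry infinitely many independent parameters. As a result, unless mass and momentum both vanish, no finite set of continuous functionals of the data determines the solution up to $o(t^{-9/4}(\log t)^{1-\gamma})$, even for Schwartz data.
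\end{abstract}

\maketitle

\section{Introduction}

A viscous barotropic fluid in $\R^3$ with density $\rho$ and momentum $m$ obeys
\begin{equation}\label{CNS}
\begin{split}
\partial_t\rho+\nabla\cdot m&=0,\\
\partial_t m+\nabla\cdot\Big(\frac{m\otimes m}{\rho}\Big)+\nabla P(\rho)&=\epsilon\Delta\Big(\frac m\rho\Big)+\eta\nabla\Big(\nabla\cdot\frac m\rho\Big).
\end{split}
\end{equation}
We assume that $\epsilon>0$, that $\nu=\frac12(\epsilon+\eta)>0$, and that $P$ is smooth. We study solutions near $(\rho,m)=(1,0)$, in units for which $P'(1)=1$, and write $u=(\sigma,m)^T$ with $\sigma=\rho-1$. Our question is how precisely finitely many numbers can describe $u(t)$ as $t\to\infty$.

Matsumura and Nishida \cite{MN} and Kawashima \cite{Ka} proved that small solutions are global and decay like $t^{-3/4}$ in $L^2$. Hoff and Zumbrun \cite{HZ} identified the leading term:
\[ \|u(t)-\tilde G(t)U\|_{L^2}\le Ct^{-5/4},\qquad U=(M,J)^T=\int_{\R^3}u_0\,dx. \]
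Here $\tilde G$ is the Green's matrix of a linear system with artificial viscosity. Kagei and Okita \cite{KO} computed the next term, which involves the first moments of the data and space-time integrals of the nonlinearity. Their error in $L^2$ is $O(t^{-3/2}\log t)$.

Much more is known for parabolic problems. Wayne \cite{W} and Gallay and Wayne \cite{GW1,GW2} showed that the asymptotics are governed by finite-dimensional invariant manifolds, modeled on spaces of Hermite functions. For planar incompressible flow, every algebraic rate can be reached in this way if the vorticity is sufficiently localized. Goh, Wayne and Welter \cite{GWW} set out to bring this program to compressible flow. They gave Hermite expansions for the linearized problem and obtained the leading nonlinear asymptotics of a modified system. The higher order asymptotics of \eqref{CNS} itself were left open.

In one dimension, van Baalen, Popovi\'c and Wayne \cite{BPW} found that interacting waves produce an infinite sequence of decay exponents with dyadic spacing. Koike \cite{Ko} proved such an expansion for one-dimensional compressible flow; see also \cite{LSWX}. Similar sequences occur in the mode coupling theory of Ernst and Dorfman \cite{ED}. These results concern the form of an expansion. They do not say whether finitely many parameters suffice, since all the terms of an infinite series may be functions of a few conserved quantities.

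We determine exactly how far the finite-dimensional description of \eqref{CNS} extends. Let $\cX$ be the space of $\R^4$-valued functions with norm $\|u_0\|_{H^{n_0}}+\|(1+|x|)^6u_0\|_{L^2}$, where $n_0$ is fixed in Proposition \ref{p:known}. Let $S_t$ be the solution operator. With $\phi_0=(4\pi)^{-3/2}e^{-|x|^2/4}$, let
\[ \cH=\operatorname{span}\{\partial_x^\alpha\phi_0\,e_i:\ |\alpha|\le3,\ 1\le i\le4\},\qquad \dim\cH=80. \]

\begin{Theorem}\label{t:main}
There is $E_0>0$ such that the following holds on $\fB=\{\|u_0\|_\cX<E_0\}$. The exponent $\gamma=\gamma(U)\in[3,\infty]$, the space $Y$ and the operators $\cA,\cB$ are defined below.

\textbf{(a)} There is a continuous map $\Phi:\fB\to\cH$ such that, for every $\gamma'<\gamma$,
\[ \|S_tu_0-S_t\Phi(u_0)\|_{L^2}=O\big(t^{-9/4}(\log t)^{1-\gamma'}\big). \]
Moreover, $\Phi(u_0)=\Phi(u_0')$ if and only if $\|S_tu_0-S_tu_0'\|_{L^2}=o(t^{-9/4})$.

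\textbf{(b)} If $U\ne0$, there is a continuous function $\Psi$ on $(1,\infty)$, with values in a finite-dimensional subspace of $Y$, such that
\[ \Psi(t^2)=2\cA\Psi(t) \]
and, if we write $(\cB\Psi(t))(\theta)=\sum_{|\alpha|=3}c_\alpha(t)\theta^\alpha$, then for every $\gamma'<\gamma$
\[ \Big\|S_tu_0-S_t\Phi(u_0)-\sum_{|\alpha|=3}\partial_x^\alpha\tilde G(t)c_\alpha(t)\Big\|_{L^2}=O\big(t^{-9/4}(\log t)^{-\gamma'}\big). \]

\textbf{(c)} For every $U\neq0$ and $N\ge1$ there is an $N$-dimensional space $\cV$ of Schwartz functions, all of whose moments vanish, with the following property. If $u_0,u_0'\in\fB$ both have integral $U$ and $u_0'-u_0\in\cV\setminus\{0\}$, then
\[ \limsup_{t\to\infty}\ t^{9/4}(\log t)^{\gamma-1}\|S_tu_0'-S_tu_0\|_{L^2}>0. \]
\end{Theorem}

To define the exponent, let $\beta=\frac12P''(1)$, $d_{\pm1}=\nu$ and $d_0=\epsilon$. For $\xi\in\C^3$ and $\omega\in S^2$ put
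\[ A(\xi)=\begin{pmatrix}0&\xi^T\\ \xi&0\end{pmatrix},\qquad \Pi_{\pm1}(\omega)=\frac12\binom{1}{\pm\omega}\otimes\binom{1}{\pm\omega},\qquad \Pi_0(\omega)=\begin{pmatrix}0&0\\0&I-\omega\otimes\omega\end{pmatrix}. \]
Thus $\Pi_j(\omega)$ projects onto the eigenspace of $A(\omega)$ with eigenvalue $j\in\{-1,0,1\}$. The quadratic part of the momentum flux is the bilinear form
\[ Q(u,u')=\tfrac12(m\otimes m'+m'\otimes m)+\beta\sigma\sigma'I. \]
Let $Y$ be the space of even functions in $L^2(S^2;\R^4)$. For $f\in Y$ and $\theta,\omega\in S^2$ put
\[ B_j=A(\theta)-j(\omega\cdot\theta)I,\qquad T_jf=\big(0,\ Q(\Pi_j(\omega)U,\Pi_j(\omega)f(\omega))\,\theta\big)^T, \]
\begin{equation}\label{AB}
\cA f(\theta)=-\frac1{128\pi^2}\sum_j d_j^{-3}\int_{S^2}B_j|B_j|\,T_jf\,d\omega,\qquad
\cB f(\theta)=\frac1{32\pi^3}\sum_j d_j^{-3}\int_{S^2}B_j^2\,T_jf\,d\omega,
\end{equation}
where $|B_j|=(B_j^2)^{1/2}$ in this formula. The operator $\cA$ acts on $Y$. The function $\cB f$ is the restriction to $S^2$ of a homogeneous cubic polynomial, with which we identify it. We define
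\[ \gamma(U)=-\log_2 r(\cA),\qquad r(\cA)=\text{the spectral radius of }\cA. \]
Proposition \ref{p:spec} shows that $\gamma=\log_2(1/|U|)+O(1)$ for all $U\neq0$ and every pressure law. If $J=0$ and $P''(1)\ge0$, then
\begin{equation}\label{gammaM}
\gamma=\log_2\frac{240\pi\nu^3}{(2+5\beta)|M|}.
\end{equation}

Part (c) excludes all better finite-dimensional approximations, whatever profiles they use.

\begin{Corollary}\label{c:nogo}
Let $\mathcal O$ be a nonempty open subset of $\fB$, or of $\fB\cap\mathcal S$ with the Schwartz topology. Let $\Gamma:\mathcal O\to\R^N$ be continuous, and let $v_p(t)$, $p\in\R^N$, be any family of $L^2$-valued functions. Then some $u_0\in\mathcal O$ with $U\ne0$ satisfies
\[ \limsup_{t\to\infty}\ t^{9/4}(\log t)^{\gamma(U)-1}\|S_tu_0-v_{\Gamma(u_0)}(t)\|_{L^2}>0. \]
\end{Corollary}

In particular, the rate in (a) is sharp, and $\Psi\ne0$ for a dense set of data. No finite-dimensional invariant manifold with a continuous asymptotic phase attracts an open set of solutions at a rate $t^{-9/4-\delta}$, $\delta>0$. The approximations in (a) are exact solutions rather than closed formulas, and we work only with small data and the $L^2$ norm.

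The mechanism is as follows. Because sound travels at finite speed, the nonlinearity at time $s$ contributes only Taylor terms to frequencies $|\xi|\ll1/s$. At that time the solution lives on frequencies of order $s^{-1/2}$. Hence the non-polynomial part of the amplitude at frequency $|\xi|$ is driven by the amplitude at frequency $|\xi|^{1/2}$. A perturbation of order $|\xi|^a$ produces one of order $|\xi|^{(3+a)/2}$, which is larger when $a>3$. At $a=3$ each step multiplies the amplitude by $\cA$, and about $\log_2\log t$ steps have occurred by time $t$. This gives the factor $(\log t)^{-\gamma}$. Its accumulation in the third moments costs one more logarithm.

Section 2 collects the estimates we need and solves the resulting doubling equation. Section 3 derives this equation for the difference of two solutions. Section 4 proves the theorem and the corollary. The appendices contain three deferred computations.

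\subsection{Mild formulation}

We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, $\jt t=1+t$, and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. Constants, including those in $\lesssim$ and $O(\cdot)$, depend only on $\epsilon,\eta,P$ unless we say otherwise. For a function $F$ of $\xi$, $F^{(j)}$ is the homogeneous term of degree $j$ in its Taylor expansion at $0$, and $F^{\le j}$ is its Taylor polynomial. Without an argument, $|F^{\le j}|$ denotes a fixed norm on polynomials.

The symbols of the linearized system and of the artificial viscosity system are $L=-iA-D$ and $\tilde L=-iA-\tilde D$, where
\[ D(\xi)=\operatorname{diag}\big(0,\ \epsilon|\xi|^2I+\eta\,\xi\otimes\xi\big),\qquad \tilde D(\xi)=\operatorname{diag}\big(\nu|\xi|^2,\ \epsilon|\xi|^2I+(\nu-\epsilon)\xi\otimes\xi\big). \]
Both are extended to $\C^3$ as polynomials. The Fourier transform of $\tilde G(t)$ is $e^{t\tilde L}$.

Let $u,u'$ be two small solutions and $w=u'-u$. Let $G$ and $H$ be the differences between the values at $u'$ and at $u$ of
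\[ -\frac{m\otimes m}\rho-\big(P(\rho)-P(1)-\sigma\big)I\qquad\text{and}\qquad \frac m\rho-m, \]
respectively. Then
\begin{equation}\label{GH}
|G|+|H|\lesssim(|u|+|u'|)|w|,\qquad |G+Q(u+u',w)|\lesssim(|u|+|u'|)^2|w|,
\end{equation}
and Duhamel's formula reads
\begin{equation}\label{Duh}
W(\xi,t):=e^{-tL(\xi)}\hat w(\xi,t)=\hat w_0(\xi)+\int_0^t\Sigma(\xi,s)\,ds,\qquad
\Sigma=e^{-sL(\xi)}\Big[\binom{0}{i\hat G\xi}-D(\xi)\binom0{\hat H}\Big].
\end{equation}

\section{Preliminary analysis}

\subsection{Linear evolution estimates}

For real $\xi=|\xi|\theta$ and $t\ge0$ we have
\begin{equation}\label{lin1}
e^{t\tilde L(\xi)}=\sum_je^{-ijt|\xi|-d_jt|\xi|^2}\Pi_j(\theta),\qquad |e^{tL(\xi)}|\le1,\qquad |e^{-tL(\xi)}|\le e^{Ct|\xi|^2}.
\end{equation}
The matrices $L$ and $\tilde L$ agree on the range of $\Pi_0$. On its complement, $L$ has the eigenvalues $-\nu|\xi|^2\mp i|\xi|\sqrt{1-\nu^2|\xi|^2}$. Their real parts are negative for $\xi\neq0$, and for small $\xi$ the projections are $\Pi_{\pm1}+O(|\xi|)$. Hence
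\begin{equation}\label{lin2}
|e^{tL(\xi)}|\lesssim e^{-ct|\xi|^2},\qquad |e^{tL(\xi)}-e^{t\tilde L(\xi)}|\lesssim|\xi|e^{-ct|\xi|^2}\qquad(|\xi|\le1).
\end{equation}
The matrices $A(\xi)$ and $\tilde D(\xi)$ commute, also for complex $\xi$. Taking Hermitian parts gives
\begin{equation}\label{lin3}
|e^{\pm itA(\xi)}|\le e^{Ct|\im\xi|},\qquad |e^{-t\tilde D(\xi)}|\le e^{-ct|\re\xi|^2+Ct|\im\xi|^2}.
\end{equation}
Cauchy's estimates on balls of radius $1/t$ and Plancherel's theorem then yield
\begin{equation}\label{lin4}
\|(1+|x|/t)^6\tilde G(t)\|\lesssim t^{-3/4}\qquad(t\ge1).
\end{equation}

\subsection{Decay and localization}

The following is the only result on \eqref{CNS} that we quote.

\begin{Proposition}[\cite{MN,Ka,HZ}]\label{p:known}
There is an integer $n_0\ge4$ such that, if $\|u_0\|_{H^{n_0}}+\|u_0\|_{L^1}\le E$ and $E$ is small, then \eqref{CNS} has a unique global solution $u\in C([0,\infty);H^{n_0})$, and
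\[ \|u(t)\|\lesssim E\jt t^{-3/4},\qquad \|\nabla u(t)\|+\|u(t)\|_{W^{2,\infty}}\lesssim E\jt t^{-5/4}. \]
\end{Proposition}

From now on all data satisfy $\|u_0\|_\cX\le E\le E_1$, where $E_1$ is a small constant that we decrease finitely many times. Note that $\|(1+|x|)^4u_0\|_{L^1}\lesssim\|u_0\|_\cX$.

\begin{Proposition}\label{p:loc}
We have $\|(1+|x|/\jt t)^6u(t)\|\lesssim E\jt t^{-3/4}$ for $t\ge0$, and
\begin{equation}\label{loc2}
\|(1+|x|/t)^3(u(t)-\tilde G(t)U)\|\lesssim Et^{-1}\qquad(t\ge1).
\end{equation}
\end{Proposition}

The proof is in Appendix \ref{a:energy}. It also shows that the instantaneous loss of moments in incompressible flow \cite{BM} does not occur for these solutions, a question raised in \cite{GWW}.

\subsection{Energy estimate for differences}

The next proposition reduces estimates for $w$ to frequencies $|\xi|\lesssim t^{-1/2}$. Its proof, in Appendix \ref{a:energy}, combines the energy method of \cite{MN,Ka} with Schonbek's Fourier splitting \cite{Sch}.

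\begin{Proposition}\label{p:energy}
We have $\|w(t)\|_{H^1}\lesssim\|w_0\|_{H^1}$ for all $t\geq0$. Moreover, there is $R\ge2$ with the following property. Let $\mu\in\{\frac{35}{16},\frac{37}{16}\}$, and let $w_L$ be a real solution of the linearized system with $\hat w_L$ supported in $|\xi|\le1$. If
\[ \|w_L(t)\|\le K\jt t^{-35/16},\qquad \|\hat w(t)-\hat w_L(t)\|_{L^2(|\xi|^2\jt t\le R)}\le K\jt t^{-\mu} \]
for $0\le t\le T$, then $\|w(t)-w_L(t)\|\lesssim(K+\|w_0\|_{H^1})\jt t^{-\mu}$ for $0\le t\le T$.
\end{Proposition}

\subsection{Taylor expansion of the Duhamel term}

Fix $s\ge0$ and put $y=\jt s|\xi|$. We say that a function $\Sigma(\xi)$ has \emph{size $\delta$ at time $s$} if $\Sigma(0)=0$ and, for real $\xi$ with $|\xi|^2\jt s\le R$,
\[ |\Sigma^{(j)}(\xi)|\le\delta|\xi|y^{j-1}\quad(j=1,2,3),\qquad |\Sigma(\xi)-\Sigma^{\le3}(\xi)|\le\delta|\xi|\min(y^2,y^3). \]
We also set $|F|_s=\int(1+|x|/\jt s)^3|F|\,dx$ and
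\[ \Omega_s=\{\xi\in\C^3:|\xi|\le2/\jt s\}\cup\{\xi\in\R^3:|\xi|^2\jt s\le R\}. \]

\begin{Lemma}\label{l:size}
\textbf{(a)} For any $G$ and $H$, the function $\Sigma$ in \eqref{Duh} has size $C(|G|_s+\jt s^{-1}|H|_s)$.

\textbf{(b)} If $N(\xi)$ is an entire matrix function with $|N|\le\delta(1+y)^2$ on $\Omega_s$, then $N(\xi)\xi$ has size $C\delta$.
\end{Lemma}

\begin{proof}
The matrix $e^{-sL(\xi)}$ is entire and bounded on $\Omega_s$. For $y\le1$ and $j\le3$, its derivatives of order $j$ are therefore $O(\jt s^j)$. Those of $\hat G$, $\hat H$ and $N$ are bounded by $C\jt s^j$ times $|G|_s$, $|H|_s$ and $\delta$. Taylor's theorem gives the claims for $y\le1$; in the term containing $H$ we use $|D(\xi)|\lesssim|\xi|y/\jt s$. For $y\ge1$, the function and its Taylor polynomial are each bounded by $|\xi|y^2$ times the stated size.
\end{proof}

For the difference of two solutions, \eqref{GH} and Proposition \ref{p:loc} give
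\begin{equation}\label{GHs}
|G(s)|_s+|H(s)|_s\lesssim E\jt s^{-3/4}\|w(s)\|.
\end{equation}

\subsection{The operator $\cA$ and the doubling equation}

For a function $f:S^2\to\R^4$ let $f^a(\theta)=(1,\theta)^T\cdot f(\theta)$, and let $f^v(\theta)$ be the momentum component of $\Pi_0(\theta)f(\theta)$. On $Y$ the norm is equivalent to $\|f^a\|_{L^2}+\|f^v\|_{L^2}$. The following facts are proved in Appendix \ref{a:spec}.

\begin{Proposition}\label{p:spec}
The operator $\cA$ is compact, and $c|U|\le r(\cA)\le C|U|$ with $c>0$. If $J=0$ and $\beta\ge0$, then \eqref{gammaM} holds. Moreover,
\begin{equation}\label{struct}
(\cA f)^a=-\tfrac\pi4(\cB f)^a,\qquad \|(\cA f)^v\|_{L^2}\lesssim\|f^a\|_{L^2}.
\end{equation}
\end{Proposition}

For $\tau\in\R$ define the operators
\begin{align*}
K_1(\tau)f&=-\frac1{16\pi^3}\sum_jd_j^{-2}\int_{S^2}\frac{e^{2\tau}B_j^3}{4d_j^2e^{4\tau}+B_j^2}\,T_jf\,d\omega,\\
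K^\sharp(\tau)f&=\frac1{8\pi^3}\sum_jd_j^{-1}\int_{S^2}\frac{e^{4\tau}B_j^2}{4d_j^2e^{4\tau}+B_j^2}\,T_jf\,d\omega.
\end{align*}
The function $K_1(\tau)f$ is even in $\theta$ and $K^\sharp(\tau)f$ is odd. The eigenvalues $B$ of $B_j$ lie in $[-2,2]$, and for $B\ne0$
\[ \frac{e^{2\tau}B^3}{4d^2e^{4\tau}+B^2}=\frac{B|B|}{4d}\operatorname{sech}\Big(2\tau+\log\frac{2d}{|B|}\Big). \]
Consequently, in the norm of operators from $Y$ to $L^\infty(S^2)$,
\begin{equation}\label{kern}
\|\partial_\tau^nK_1(\tau)\|\le C_nEe^{-2|\tau|},\qquad \int_\R K_1\,d\tau=\cA,\qquad \|K^\sharp(\tau)-\mathbf 1_{\tau>0}\,\cB\|\lesssim Ee^{-2|\tau|}.
\end{equation}
Thus $\hat K_1(k)$ is holomorphic in the strip $|\im k|\le1$, and is bounded there by $C_nE(1+|k|)^{-n}$ for every $n$. We take $E_1$ so small that $\|\hat K_1\|_{Y\to Y}\le\frac18$ in the strip. In particular $\gamma\ge3$. For $f:\R\to Y$ put
\[ \cK f(\ell)=(K_1*f)(\ell/2). \]

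\begin{Proposition}\label{p:double}
Let $1<\gamma'<\gamma$. Then $\cK^nf(\ell)=(K_n*f)(2^{-n}\ell)$ for $n\geq1$, with
\begin{equation}\label{Kn}
\|K_n(\tau)\|_{Y\to Y}\le C2^{-\gamma'n}e^{-|\tau|}.
\end{equation}
Suppose that $f=\cK f+g$, where $e^{-|\ell|/8}\|f(\ell)\|_Y$ is bounded and $\|g(\ell)\|_Y\le e^{-\vartheta|\ell|}$ with $0<\vartheta\le\frac12$. Then $f=\sum_{n\ge0}\cK^ng$. With $F(\ell)=\int_\ell^\infty f$, we have
\begin{equation}\label{Frec}
\|f(\ell)\|_Y+\Big\|F(2\ell)-2\cA F(\ell)-\int_{2\ell}^\infty g\Big\|_Y\le C(1+\vartheta|\ell|)^{-\gamma'}.
\end{equation}
Here $C$ may depend on $U$ and $\gamma'$, but not on $\vartheta$. For $\gamma'=2$ it is independent of $U$.
\end{Proposition}

\begin{proof}
Induction gives the formula for $\cK^n$, with
\[ \hat K_n(k)=\hat K_1(2^{1-n}k)\cdots\hat K_1(k/2)\hat K_1(k). \]
Choose an equivalent norm on the complexification of $Y$ in which $\|\cA\|<2^{-\gamma'}$. For $\gamma'=2$ we keep the original norm, in which every factor is at most $\frac18$. Since $\hat K_1(0)=\cA$, we have $\|\hat K_1\|\le2^{-\gamma'}$ in a disc about $0$. For $k$ in the strip, at most $C+\log_2(1+|k|)$ of the points $2^{-i}k$ lie outside this disc. Hence
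\[ \|\hat K_n(k)\|\le C2^{-\gamma'n}(1+|k|)^C\|\hat K_1(k)\|\le C2^{-\gamma'n}(1+|k|)^{-2}. \]
Shifting the contour in the inversion formula to $\im k=\pm1$ proves \eqref{Kn}.

By \eqref{Kn}, $\cK^nf\to0$ pointwise, so $f=\sum\cK^ng$. Therefore
\[ \|f(\ell)\|_Y\le C\sum_{n\ge0}2^{-\gamma'n}e^{-\vartheta2^{-n}|\ell|}\le C(1+\vartheta|\ell|)^{-\gamma'}. \]
Integrating the equation over $(2\ell,\infty)$ gives $F(2\ell)=2(K_1*F)(\ell)+\int_{2\ell}^\infty g$. Finally,
\begin{equation}\label{Fslow}
\|F(\ell-\tau)-F(\ell)\|_Y\le C(1+|\tau|)^{\gamma'+1}(1+\vartheta|\ell|)^{-\gamma'},
\end{equation}
and \eqref{Frec} follows from \eqref{kern}.
\end{proof}

\section{Analysis of the difference of two solutions}

\subsection{An a priori estimate}

We write $u\sim u'$ if $\|w(t)\|=O(t^{-35/16})$. The exponent $\frac{35}{16}$ is a convenient number slightly below $\frac94$. Put
\[ Z=\|w_0\|_{H^1}+\sup_{\xi\ne0}|\xi|^{-23/8}\,|\hat w_0(\xi)-\hat w_0^{\le2}(\xi)|,\qquad\text{so that}\qquad Z\lesssim\|w_0\|_\cX. \]

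\begin{Proposition}\label{p:apriori}
Suppose either that $T<\infty$ and $W^{\le2}(\cdot,T)=0$, or that $T=\infty$ and $u\sim u'$. Then, for $0\le t\le T$ and $|\xi|^2\jt t\le R$,
\[ \|w(t)\|\lesssim Z\jt t^{-35/16},\qquad |W(\xi,t)|\lesssim Z\jt t^{-23/16},\qquad |\hat w_0^{\le2}|\lesssim EZ. \]
In both cases $u_0$ and $u_0'$ have the same integral $U$.
\end{Proposition}

\begin{proof}
Let $X=\sup_{t\le T}\jt t^{35/16}\|w(t)\|$, which is finite. By \eqref{GHs} and Lemma \ref{l:size}, $\Sigma$ has size $CEX\jt s^{-47/16}$ at time $s$. Hence the polynomial $q=\hat w_0^{\le2}+\int_0^T\Sigma^{\le2}ds$ is well defined, and
\[ W(\xi,t)-q(\xi)=(\hat w_0-\hat w_0^{\le2})+\int_0^t(\Sigma-\Sigma^{\le2})\,ds-\int_t^T\Sigma^{\le2}\,ds. \]
For $|\xi|^2\jt t\le R$ this gives
\[ |W-q|\lesssim Z|\xi|^{23/8}+EX\big(|\xi|^3\jt t^{1/16}+|\xi|\jt t^{-31/16}+|\xi|^2\jt t^{-15/16}\big)\lesssim(Z+EX)\jt t^{-23/16}. \]
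If $T<\infty$, then $q=0$ by hypothesis. If $T=\infty$, the last bound and \eqref{lin1} show that the $L^2$ norm of $q$ on the ball $|\xi|^2\jt t\le R$ is $O(t^{-35/16})$. For a nonzero polynomial of degree at most two, this norm is bounded below by a multiple of $t^{-7/4}$. So again $q=0$.

Proposition \ref{p:energy} with $w_L=0$ now gives $X\lesssim Z+EX$, and hence $X\lesssim Z$. The identity $q=0$ gives $|\hat w_0^{\le2}|\lesssim EZ$. It also gives $\hat w_0(0)=0$, because $\Sigma(0,s)=0$.
\end{proof}

\subsection{The asymptotic amplitude}

For the rest of this section assume $u\sim u'$. Define
\[ b(\xi)=W(\xi,|\xi|^{-2})\quad(0<|\xi|\le1),\qquad b(\xi)=0\quad(|\xi|>1). \]
Then $b(-\xi)=\overline{b(\xi)}$, and $|b(\xi)|\lesssim Z|\xi|^{23/8}$ by Proposition \ref{p:apriori}.

\begin{Lemma}\label{l:scatter}
For $t\ge1$ we have $\|\hat w(t)-e^{t\tilde L}b\|\lesssim Zt^{-37/16}$.
\end{Lemma}

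\begin{proof}
Let $\hat w_L=e^{tL}b$. By \eqref{lin2}, $\|w_L\|\lesssim Z\jt t^{-35/16}$. If $|\xi|\le1$ and $|\xi|^2\jt t\le R$, then
\[ |\hat w-\hat w_L|\le\Big|\int_{|\xi|^{-2}}^t\Sigma\,ds\Big|\lesssim Z|\xi|\jt t^{-31/16}, \]
because $|\Sigma|\lesssim Z|\xi|\jt s^{-47/16}$ and $\jt s\gtrsim\jt t$ on the interval of integration. Frequencies $|\xi|>1$ occur in the ball $|\xi|^2\jt t\le R$ only for $\jt t\le R$, and there we use $\|w\|\lesssim Z$. Proposition \ref{p:energy} applies with $\mu=\frac{37}{16}$. By \eqref{lin2}, replacing $L$ by $\tilde L$ costs $O(Zt^{-43/16})$.
\end{proof}

\subsection{The equation for the amplitude}

For $\zeta=|\zeta|\omega\in\R^3$ and $j,l\in\{-1,0,1\}$ put
\[ z_{jl}=(d_j+d_l)|\zeta|^2+i(l-j)|\zeta|,\qquad B_j(\xi)=A(\xi)-j(\omega\cdot\xi)I. \]
The principal part of the Duhamel term is
\begin{equation}\label{Sig0}
\Sigma_0(\xi,s)=-\frac{2i}{(2\pi)^3}\sum_{j,l}\int_{\R^3}e^{-s(z_{jl}-iB_j(\xi))}\binom{0}{Q(\Pi_j(\omega)U,\Pi_l(\omega)b(\zeta))\,\xi}\,d\zeta.
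\end{equation}
The following lemma is proved in Appendix \ref{a:source}.

\begin{Lemma}\label{l:source}
The function $\Sigma_1=\Sigma-\Sigma_0$ has size $CEZ\jt s^{-49/16}$ at time $s$.
\end{Lemma}

We now use the coordinates $\xi=e^{-\ell}\theta$ and set
\[ f(\ell)(\theta)=|\xi|^{-3}\re b(\xi),\qquad f_0(\ell)(\theta)=|\xi|^{-3}\big(\hat w_0-\hat w_0^{\le3}\big)(\xi). \]
Then $f(\ell)\in Y$, $f(\ell)=0$ for $\ell<0$, and $|f(\ell)|\lesssim Ze^{\ell/8}$. Also $|f_0(\ell)|\lesssim\|w_0\|_\cX e^{-\ell}$ for $\ell\geq 0$.

\begin{Proposition}\label{p:amp}
There is a real homogeneous cubic polynomial $p$ with $|ip-\hat w_0^{(3)}|\lesssim EZ$ such that, for $\ell\ge0$ and uniformly in $\theta$,
\begin{equation}\label{amp}
|\xi|^{-3}b(\xi)=ip(\theta)+f_0(\ell)+\big((K_1+iK^\sharp)*f\big)(\ell/2)+O\big(EZe^{-\ell/16}\big).
\end{equation}
\end{Proposition}

\begin{proof}
We have $b=\hat w_0+\int_0^{|\xi|^{-2}}(\Sigma_0+\Sigma_1)\,ds$. By Lemma \ref{l:source}, $\int_0^\infty\Sigma_1^{\le3}ds$ is a polynomial with coefficients $O(EZ)$. It differs from $\int_0^{|\xi|^{-2}}\Sigma_1\,ds$ by at most
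\[ CEZ|\xi|\int_0^\infty\jt s^{-49/16}\min(y^2,y^3)\,ds\lesssim EZ|\xi|^{49/16}. \]
Next, $|\Sigma_0|\lesssim EZ|\xi|\jt s^{-47/16}$. So we may extend the integral of $\Sigma_0$ to $s=\infty$, with error $O(EZ|\xi|^4)$. Integration in $s$ then replaces the exponential in \eqref{Sig0} by $(z-iB)^{-1}$, where $z=z_{jl}$ and $B=B_j(\xi)$. Since $B$ is real and symmetric, $|(z-iB)^{-1}|\lesssim|\zeta|^{-2}$.

If $j\ne l$, then $|z|\ge|\zeta|$, and we use
\[ (z-iB)^{-1}=z^{-1}+iBz^{-2}+(iB)^2z^{-3}+(iB)^3z^{-3}(z-iB)^{-1}. \]
As $\int|b(\zeta)||\zeta|^{-5}d\zeta\lesssim Z$, these terms contribute a polynomial of degree at most three with coefficients $O(EZ)$, plus $O(EZ|\xi|^4)$.

If $j=l$, then $z=2d_j|\zeta|^2$ is real. The substitution $(\zeta,j)\mapsto(-\zeta,-j)$ preserves $z$, $B_j(\xi)$ and $\Pi_j(\omega)$, and it conjugates $b$. \emph{Hence only $\re b$ contributes to the sum of these terms.} We use
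\[ -i(z-iB)^{-1}=-\frac iz+\frac B{z^2}+\frac{-B^3+izB^2}{z^2(z^2+B^2)}. \]
The first two terms give a polynomial of degree at most two with coefficients $O(EZ)$. In the third, substitute $\zeta=e^{-\ell'}\omega$ and $\tau=\ell/2-\ell'$. Then
\[ \re b(\zeta)\,d\zeta=|\zeta|^6f(\ell')(\omega)\,d\ell'd\omega,\qquad B=|\xi|B_j,\qquad |\zeta|^2=|\xi|e^{2\tau}, \]
and the result is exactly $|\xi|^3((K_1+iK^\sharp)*f)(\ell/2)$.

This proves \eqref{amp} with $ip(\theta)$ replaced by $|\xi|^{-3}q(\xi)$, where $q$ is a polynomial of degree at most three and $|q-\hat w_0^{\le3}|\lesssim EZ$. All other terms in \eqref{amp} are bounded by a multiple of $e^{\ell/8}$, so $q$ is homogeneous of degree three. Apart from the error, they are also conjugated under $\theta\mapsto-\theta$. Thus $q(-\xi)=\overline{q(\xi)}$, which means that $q=ip$ with $p$ real.
\end{proof}

The real part of \eqref{amp} is a closed equation for $f$. For $\ell<0$ we have $f(\ell)=0$ and $|\cK f(\ell)|\lesssim EZe^{-|\ell|}$ by \eqref{kern}. Therefore, on all of $\R$,
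\begin{equation}\label{feq}
f=\cK f+g,\qquad g=\mathbf 1_{\ell\ge0}\re f_0+g_1,\qquad \|g_1(\ell)\|_Y\lesssim EZe^{-|\ell|/16}.
\end{equation}

\begin{Proposition}\label{p:profile}
Let $F(\ell)=\int_\ell^\infty f$ and $\fp=p+\cB F(0)$. Then
\begin{equation}\label{pest}
|i\fp-\hat w_0^{(3)}|\lesssim E\|w_0\|_\cX.
\end{equation}
For $1<\gamma'<\gamma$, $\ell\ge1$ and $t\ge2$,
\begin{gather}
\ell^{-1}\|F(\ell)\|_Y+\|F(2\ell)-2\cA F(\ell)\|_Y\le C\|w_0\|_\cX\,\ell^{-\gamma'},\label{Fest}\\
\big\|\hat w(t)-ie^{t\tilde L}\big(\fp-\cB F(\tfrac14\log t)\big)\big\|\le C\|w_0\|_\cX\,t^{-9/4}(\log t)^{-\gamma'}.\label{profile}
\end{gather}
Here $C$ depends on $U$ and $\gamma'$, and is independent of $U$ when $\gamma'=2$.
\end{Proposition}

\begin{proof}
Apply Proposition \ref{p:double} to \eqref{feq} with $\vartheta=\frac1{16}$. This gives $\|f(\ell)\|_Y\le C\|w_0\|_\cX(1+|\ell|)^{-\gamma'}$ and \eqref{Fest}. The case $\gamma'=2$ gives \eqref{pest}, because $\|\cB\|\lesssim E$. By \eqref{kern} and \eqref{amp}, for $\ell\ge0$,
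\[ \big\||\xi|^{-3}b-i\fp+i\cB F(\ell/2)\big\|_{L^2(S^2)}\le C\|w_0\|_\cX(1+\ell)^{-\gamma'}. \]
Note that $\ell/2-\frac14\log t=-\frac14\log(t|\xi|^2)$. By \eqref{Fslow} we may replace $F(\ell/2)$ by $F(\frac14\log t)$, if we replace the right side by
\[ C\|w_0\|_\cX(\log t)^{-\gamma'}\big(1+|\log(t|\xi|^2)|\big)^{\gamma'+1}. \]
Now multiply by $|\xi|^3e^{t\tilde L}$, take the $L^2$ norm over $|\xi|\le1$, and use Lemma \ref{l:scatter}. The explicit term in \eqref{profile} is exponentially small on $|\xi|>1$.
\end{proof}

By \eqref{lin1}, every homogeneous cubic polynomial $q$ satisfies
\begin{equation}\label{cubic}
ct^{-9/4}|q|\le\|e^{t\tilde L}q\|\le Ct^{-9/4}|q|.
\end{equation}
So $\fp=\fp(u,u')$ is the unique such polynomial with $\|\hat w(t)-ie^{t\tilde L}\fp\|=o(t^{-9/4})$. It follows that
\begin{equation}\label{add}
\fp(u,u'')=\fp(u,u')+\fp(u',u'')\qquad\text{whenever }u\sim u'\sim u'',
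\end{equation}
and that $\fp(u,u')=0$ if and only if $\|w(t)\|=o(t^{-9/4})$.

\section{Asymptotic approximations to the compressible Navier--Stokes equations}

\subsection{Existence and uniqueness of the approximating solution}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Write $\cH=\cH'\oplus\cH''$, where $\cH'$ corresponds to $|\alpha|\le2$ and $\cH''$ to $|\alpha|=3$. The map $h'\mapsto\hat h'^{\,\le2}$ identifies $\cH'$ with the polynomials of degree at most two that satisfy $q(-\xi)=\overline{q(\xi)}$. For $h''\in\cH''$ we have $\hat h''^{\,\le2}=0$, and $h''\mapsto\hat h''^{\,(3)}$ identifies $\cH''$ with the imaginary homogeneous cubics. Let $\mathcal D'$ and $\mathcal D''$ be the closed balls of radius $E_1/2$ in these spaces, for the norm of $\cX$. Fix $u_0\in\fB$, where $E_0$ will be much smaller than $E_1$, and let $u=S_tu_0$.

\smallskip
\emph{Claim One: for each $h''\in\mathcal D''$ there is a unique $h'\in\mathcal D'$ with $S_t(h'+h'')\sim u$.}

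Take $u'=S_t(h'+h'')$ and consider the maps $h'\mapsto W^{\le2}(\cdot,T)$, $T\ge0$. They are jointly continuous in $(T,h')$. Indeed, $w(T)$ is continuous in $L^2$ by Proposition \ref{p:energy}, and $(1+|x|)^6w(T)$ is locally bounded in $L^2$ by Proposition \ref{p:loc}. At a zero in $\mathcal D'$, Proposition \ref{p:apriori} gives
\[ \|h'\|_\cX\le CE_0+CE_1\big(\|h'\|_\cX+\|h''\|_\cX\big). \]
If $E_1$ and then $E_0$ are small, it follows that $\|h'\|_\cX\le CE_0+\frac12\|h''\|_\cX<E_1/2$. So no zero lies on $\partial\mathcal D'$. For $T=0$ the map is an affine isomorphism with a zero in $\mathcal D'$. By the homotopy invariance of the degree, there is a zero $h'_T$ for every $T$. The bound on $\|w(t)\|$ in Proposition \ref{p:apriori} is uniform in $T$. Hence any limit point of $h_T'$ as $T\to\infty$ has the required property.

If $h_1'+h_1''$ and $h_2'+h_2''$ both have this property, their solutions are equivalent to each other. Proposition \ref{p:apriori} with $T=\infty$ then gives
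\begin{equation}\label{lip}
\|h_1'-h_2'\|_\cX\lesssim E_1\|h_1''-h_2''\|_\cX.
\end{equation}
This proves uniqueness. We write $h'=h'(h'')$.

\smallskip
\emph{Claim Two: there is a unique $h''\in\mathcal D''$ with $\fp\big(u,S_t(h'(h'')+h'')\big)=0$.}

Let $\Theta(h'')\in\cH''$ correspond to $i\fp(u,S_t(h'(h'')+h''))$. By \eqref{add}, \eqref{pest} and \eqref{lip},
\[ \|\Theta(h_1'')-\Theta(h_2'')-(h_1''-h_2'')\|_\cX\lesssim E_1\|h_1''-h_2''\|_\cX,\qquad \|\Theta(0)\|_\cX\lesssim E_0. \]
Thus $h''\mapsto h''-\Theta(h'')$ is a contraction of $\mathcal D''$ into itself, which proves the claim.

\smallskip
Set $\Phi(u_0)=h'(h'')+h''$. It is the unique $h\in\mathcal D'+\mathcal D''$ with $\|S_th-S_tu_0\|=o(t^{-9/4})$. This gives the last assertion of (a). The rate follows from \eqref{Fest}, \eqref{profile} and \eqref{cubic}. For $\gamma'=2$ we obtain the uniform bound
\[ \|S_tu_0-S_t\Phi(u_0)\|\lesssim t^{-9/4}(\log t)^{-1}\qquad(t\ge2). \]
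If $u_0^n\to u_0$ in $\fB$, this bound passes to any limit point of $\Phi(u_0^n)$. By uniqueness, that limit point is $\Phi(u_0)$. So $\Phi$ is continuous.
\end{proof}

\subsection{Temporal behavior of the remainder}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
Apply Proposition \ref{p:profile} to $w=S_tu_0-S_t\Phi(u_0)$, for which $\fp=0$. Constants may now depend on $u_0$ and $\gamma'$. Let $r=r(\cA)=2^{-\gamma}>0$. Let $\mathcal P$ be the spectral projection of $\cA$ for the eigenvalues with $|\lambda|>r/2$; it has finite rank. It suffices to treat $\gamma'<\gamma$ so close to $\gamma$ that $2|\lambda|>2^{-\gamma'}$ for all these eigenvalues.

On the kernel of $\mathcal P$, the spectral radius of $2\cA$ is at most $r<2^{-\gamma'}$. Iterating \eqref{Fest} forward from $\ell\in[1,2]$ therefore gives $(I-\mathcal P)F(\ell)=O(\ell^{-\gamma'})$. On the range of $\mathcal P$, the spectral radius of $(2\cA)^{-1}$ is less than $2^{\gamma'}$. By \eqref{Fest}, the limit
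\[ \Psi_0(\ell)=\lim_{n\to\infty}(2\cA)^{-n}\mathcal PF(2^n\ell) \]
exists locally uniformly on $(0,\infty)$, and $\Psi_0(\ell)-\mathcal PF(\ell)=O(\ell^{-\gamma'})$. Clearly $\Psi_0(2\ell)=2\cA\Psi_0(\ell)$.

Put $\Psi(t)=\Psi_0(\frac14\log t)$. Since $(i\xi)^\alpha=-i\xi^\alpha$ for $|\alpha|=3$, the assertion follows from \eqref{profile} and \eqref{cubic}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{t:main}(c)]
By Proposition \ref{p:spec}, $\cA$ has an eigenvalue $\lambda\in\C$ with $|\lambda|=2^{-\gamma}$. Choose a smooth $e\in Y$ and a bounded functional $e^*:Y\to\C$ with $e^*\cA=\lambda e^*$ and $e^*(e)=1$. Let $a_j=1+j/N$. For $1\le j\le N$, choose a real $\chi_j\in C_c^\infty(a_{j-1},a_j)$ with integral one. For a large number $\Lambda\ge16$, let $\cV$ consist of the functions $w_0$ with
\[ \hat w_0(\xi)=|\xi|^3\sum_{j=1}^Nc_j\,\chi_j(\ell/\Lambda)\,e(\theta),\qquad c\in\R^N,\quad \xi=e^{-\ell}\theta. \]
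These are real Schwartz functions, and their Fourier transforms vanish near $0$.

Suppose that $u_0'-u_0=w_0\in\cV$ with $c\ne0$, and that
\begin{equation}\label{contra}
\|w(t)\|=o\big(t^{-9/4}(\log t)^{1-\gamma}\big).
\end{equation}
Then $u\sim u'$ and $\fp=0$. Fix $\gamma'=\gamma-\frac12$.

\smallskip
\emph{Claim One: if $\Lambda$ is large, depending only on $U$ and $N$, then $\limsup_{\ell\to\infty}\ell^{\gamma-1}\|F(\ell)\|_Y>0$.}

In this step constants may depend on $U$ and $N$, but not on $\Lambda$, $c$ or $u_0$. We have $Z\lesssim|c|e^{-\Lambda/8}$. So in \eqref{feq}, $g=f_0+g_1$ with
\[ f_0(\ell)=\sum_jc_j\chi_j(\ell/\Lambda)\,e,\qquad \|g_1(\ell)\|_Y\lesssim|c|e^{-\Lambda/8-|\ell|/16}. \]
In particular $\|g(\ell)\|_Y\lesssim|c|e^{-|\ell|/\Lambda}$. Choose $j$ with $|c_j|\ge|c|/\sqrt N$, and set
\[ I_n=F(2^n\Lambda a_{j-1})-F(2^n\Lambda a_j). \]

We first compute $I_0$ from $f=\sum_{n\ge0}\cK^n(f_0+g_1)$. The function $f_0$ is supported in $[\Lambda,2\Lambda]$. For $n\ge1$, \eqref{Kn} therefore gives
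\[ \int_\Lambda^{2\Lambda}\|\cK^nf_0\|_Y\,d\ell\lesssim|c|2^{-\gamma'n}\int_\Lambda^{2\Lambda}e^{-(\Lambda-\ell/2)}d\ell\lesssim|c|2^{-\gamma'n}. \]
The terms containing $g_1$ contribute $O(|c|\Lambda e^{-\Lambda/8})$. Hence $I_0=\Lambda c_je+O(|c|)$.

Next apply \eqref{Frec} with $\vartheta=1/\Lambda$. Since $f_0$ vanishes beyond $2\Lambda$, we obtain
\[ I_{n+1}=2\cA I_n+O\big(|c|2^{-\gamma'n}\big). \]
Apply $e^*$, divide by $(2\lambda)^{n+1}$, and sum. As $|2\lambda|^{-n}2^{-\gamma'n}=2^{-n/2}$, we find
\[ \big|(2\lambda)^{-n}e^*(I_n)-\Lambda c_j\big|\le C|c|\qquad\text{for all }n. \]
For $\Lambda\ge(C+1)\sqrt N$ this gives $|e^*(I_n)|\ge|c|2^{(1-\gamma)n}$, which proves the claim.

\smallskip
\emph{Claim Two: $\|F(\ell)\|_Y=o(\ell^{1-\gamma})$.}

By \eqref{contra}, \eqref{profile} and \eqref{cubic}, we have $\cB F(\ell)=o(\ell^{1-\gamma})$. By \eqref{Fest}, $F(2\ell)=2\cA F(\ell)+o(\ell^{1-\gamma})$. The first relation in \eqref{struct} now gives $F(\ell)^a=o(\ell^{1-\gamma})$. The second then gives $F(\ell)^v=o(\ell^{1-\gamma})$.

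\smallskip
The two claims contradict each other, so \eqref{contra} is false.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nogo}]
We use the antipodal argument familiar from the theory of nonlinear widths \cite{DHM}. Pick $\bar u_0\in\mathcal O$ with integral $U\ne0$, and take $\cV$ of dimension $N+1$ from Theorem \ref{t:main}(c). Apply the Borsuk--Ulam theorem on a small sphere in $\cV$. It gives $w_0\in\cV\setminus\{0\}$ with $\bar u_0\pm w_0\in\mathcal O$ and $\Gamma(\bar u_0+w_0)=\Gamma(\bar u_0-w_0)$. These two data have the same approximation $v_p$. By (c) and the triangle inequality, one of them satisfies the conclusion.
\end{proof}

\appendix

\section{Proof of the energy estimates in Propositions \ref{p:loc} and \ref{p:energy}}\label{a:energy}

\begin{proof}[Proof of Proposition \ref{p:loc}]
Let $v=m/\rho$. The energy density
\[ \mathsf e=\tfrac12\rho|v|^2+\rho\int_1^\rho\frac{P(r)-P(1)}{r^2}\,dr \]
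is comparable to $|u|^2$, and it satisfies
\[ \partial_t\mathsf e+\nabla\cdot\big((\mathsf e+P(\rho)-P(1))v\big)=v\cdot\big(2\nu\nabla(\nabla\cdot v)-\epsilon\nabla\times\nabla\times v\big). \]
Let $\psi=(1+\min\{(|x|-R_0t)_+,n\})^{12}$. Then $\partial_t\psi=-R_0|\nabla\psi|$ and $|\nabla\psi|\le12\psi$. Multiply by $\psi$ and integrate by parts. The viscous cross terms are bounded by $C|\nabla\psi||v|(|\nabla\cdot v|+|\nabla\times v|)$, and we absorb them using the dissipation. For $R_0$ large this gives
\[ \frac d{dt}\int\psi\,\mathsf e\,dx\le\int\Big(\partial_t\psi+C|\nabla\psi|+C\frac{|\nabla\psi|^2}\psi\Big)\mathsf e\,dx\le0. \]
Letting $n\to\infty$, we get $\|(|x|-R_0t)_+^6u(t)\|\lesssim E$. Together with $\|u(t)\|\lesssim E\jt t^{-3/4}$, this proves the first estimate.

For the second, apply \eqref{Duh} to the pair $(0,u)$ and use \eqref{lin2}. For $|\xi|\le1$,
\[ |\hat u(\xi,t)-e^{t\tilde L}U|\lesssim E|\xi|e^{-ct|\xi|^2}+E|\xi|\int_0^te^{-c(t-s)|\xi|^2}\jt s^{-3/2}ds. \]
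For $|\xi|>1$ we use the bound on $\|\nabla u\|$. This recovers the estimate $\|u-\tilde G(t)U\|\lesssim Et^{-5/4}$ of \cite{HZ}. Interpolating with the first estimate and \eqref{lin4} gives \eqref{loc2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:energy}]
Let $\kappa=E\jt t^{-5/4}$ and $\mathcal L_v=\epsilon\Delta+\eta\nabla\nabla\cdot$. In the variables $(\sigma,v)$ the equations are
\[ \partial_t\sigma+\nabla\cdot v=-\nabla\cdot(\sigma v),\qquad
\partial_tv+\nabla\sigma-\mathcal L_vv=-v\cdot\nabla v-\Big(\frac{P'(\rho)}\rho-1\Big)\nabla\sigma+\Big(\frac1\rho-1\Big)\mathcal L_vv. \]
Put
\[ z=(z_0,z_1)^T=(\sigma'-\sigma,v'-v)^T-w_L=w+(0,H)^T-w_L. \]
We have $\|H\|_{H^j}\lesssim\kappa\|w\|_{H^j}$ for $j=0,1$. All Sobolev norms of $w_L$ are controlled by $\|w_L\|$. Subtracting the equations and using the $W^{2,\infty}$ bound of Proposition \ref{p:known}, we obtain
\begin{gather*}
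\partial_tz_0+\nabla\cdot z_1=-v'\cdot\nabla z_0+N_0,\qquad \partial_tz_1+\nabla z_0-\mathcal L_vz_1=N_1,\\
\|N_0\|_{H^1}+\|N_1\|\lesssim\kappa\big(\|z\|_{H^1}+\|\nabla^2z_1\|+\|w_L\|\big).
\end{gather*}

For a small fixed $c_0>0$, the quantity $\cE=\|z\|_{H^1}^2+c_0\int z_1\cdot\nabla z_0\,dx$ is comparable to $\|z\|_{H^1}^2$. The linear terms contribute at most $-c(\|\nabla z\|^2+\|\nabla^2z_1\|^2)$ to $\cE'$. We integrate by parts in the transport term, and move one derivative off $N_1$ and off $\partial_t\nabla z_0$ in the cross term. The nonlinear terms then contribute at most $C\kappa(\cE+\|\nabla^2z_1\|^2+\|w_L\|^2)$. Since $\kappa$ is small,
\begin{equation}\label{Eineq}
\cE'+c\|\nabla z\|^2\lesssim\kappa\big(\cE+\|w_L\|^2\big).
\end{equation}
With $w_L=0$, Gronwall's inequality gives the first assertion.

For the second, \eqref{Eineq} already suffices when $\jt t\le R$. When $\jt t\ge R$, Plancherel's theorem gives
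\[ \|z\|_{H^1}^2\le\frac{2\jt t}R\|\nabla z\|^2+\|\hat z\|^2_{L^2(|\xi|^2\jt t\le R)}. \]
The last term is at most $CK^2\jt t^{-2\mu}+C\kappa^2(\cE+\|w_L\|^2)$. For $R$ large we conclude that
\[ \cE'+\frac5{\jt t}\cE\lesssim\kappa\cE+K^2\big(\jt t^{-1-2\mu}+\jt t^{-45/8}\big). \]
Since $1+2\mu\le\frac{45}8<6$ and $\kappa$ is integrable, $\cE\lesssim(K^2+\|w_0\|_{H^1}^2)\jt t^{-2\mu}$. Finally, $\|w-w_L\|\lesssim\cE^{1/2}+\kappa\|w_L\|$.
\end{proof}

\section{Proof of the source estimate in Lemma \ref{l:source}}\label{a:source}

For $s\le1$, both $\Sigma$ and $\Sigma_0$ have size $CEZ$ by Lemma \ref{l:size}. Let $s\ge1$. Put $\bar u=\tilde G(s)U$, let $\bar w$ be the inverse Fourier transform of $e^{s\tilde L}b$, and let $G_0=-2Q(\bar u,\bar w)$. Then
\[ G-G_0=\big[G+Q(u+u',w)\big]-Q(u+u'-2\bar u,w)-2Q(\bar u,w-\bar w). \]
We place the weight on $u$, $u'$ and $\bar u$, and use \eqref{GH}, \eqref{lin4}, Propositions \ref{p:known}, \ref{p:loc} and \ref{p:apriori}, and Lemma \ref{l:scatter}. The three terms have $|\cdot|_s$ norms at most $CEZ$ times $s^{-67/16}$, $s^{-51/16}$ and $s^{-49/16}$, respectively. Also $s^{-1}|H|_s\lesssim EZs^{-63/16}$. By Lemma \ref{l:size}(a), it remains to compare $\Sigma_0$ with $e^{-sL(\xi)}(0,i\hat G_0\xi)^T$, where
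\[ \hat G_0(\xi)=-\frac2{(2\pi)^3}\int_{|\zeta|\le1}Q\big(e^{s\tilde L(\xi-\zeta)}U,\ e^{s\tilde L(\zeta)}b(\zeta)\big)\,d\zeta. \]

Let $\xi\in\Omega_s$, $0<|\zeta|\le1$ and $\Pi_j=\Pi_j(\omega)$. All matrix exponentials below are bounded for times in $[0,s]$, by \eqref{lin1}, \eqref{lin3} and the definition of $\Omega_s$. Duhamel's formula gives
\begin{equation}\label{B1}
|e^{-sL(\xi)}-e^{isA(\xi)}|\lesssim y^2/s,\qquad |e^{-s\tilde D(\zeta-\xi)}-e^{-s\tilde D(\zeta)}|\lesssim y|\zeta|+y^2/s.
\end{equation}
For the wave factor we use averaging. Put
\[ \bar A=\sum_j\Pi_jA(\xi)\Pi_j=(\omega\cdot\xi)A(\omega),\qquad V=\sum_{j\ne l}\frac{\Pi_jA(\xi)\Pi_l}{(j-l)|\zeta|}. \]
Then $[A(\zeta),V]=A(\xi)-\bar A$ and $|V|\lesssim|\xi|/|\zeta|$. Hence
\[ \frac d{d\tau}\Big[e^{i(s-\tau)A(\zeta-\xi)}(I+V)e^{i\tau(A(\zeta)-\bar A)}\Big]
=ie^{i(s-\tau)A(\zeta-\xi)}\big(A(\xi)V-V\bar A\big)e^{i\tau(A(\zeta)-\bar A)}. \]
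Integrating over $[0,s]$ yields
\[ |e^{isA(\zeta-\xi)}-e^{is(A(\zeta)-\bar A)}|\lesssim(1+y)|\xi|/|\zeta|. \]
Since $e^{s\tilde L(\xi-\zeta)}=e^{isA(\zeta-\xi)}e^{-s\tilde D(\zeta-\xi)}$, we conclude that
\begin{equation}\label{B2}
\Big|e^{s\tilde L(\xi-\zeta)}-\sum_je^{isj(|\zeta|-\omega\cdot\xi)-d_js|\zeta|^2}\Pi_j\Big|\lesssim(1+y)^2\Big(|\zeta|+\frac1{s|\zeta|}\Big).
\end{equation}

Replace $e^{-sL(\xi)}$ by $e^{isA(\xi)}$, replace $e^{s\tilde L(\xi-\zeta)}$ by the sum in \eqref{B2}, and expand $e^{s\tilde L(\zeta)}$ by \eqref{lin1}. The result is exactly $\Sigma_0$. By \eqref{B1} and \eqref{B2}, the error is $N(\xi)\xi$, where $N$ is entire and satisfies on $\Omega_s$
\[ |N(\xi)|\lesssim EZ(1+y)^2\int\Big(|\zeta|+\frac1{s|\zeta|}\Big)e^{-cs|\zeta|^2}|\zeta|^{23/8}\,d\zeta\lesssim EZ(1+y)^2s^{-55/16}. \]
Lemma \ref{l:size}(b) completes the proof. \qed

\section{Explicit calculation of the spectrum in Proposition \ref{p:spec}}\label{a:spec}

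For $f\in Y$ we have $\Pi_{\pm1}(\omega)f(\omega)=\frac12f^a(\pm\omega)(1,\pm\omega)^T$. Thus $f\mapsto(f^a,f^v)$ identifies $Y$ with the pairs consisting of a function in $L^2(S^2)$ and an even tangent field. The terms $j=\pm1$ in \eqref{AB} are equal, and
\[ Q(\Pi_1U,\Pi_1f)=\tfrac14(M+J\cdot\omega)f^a(\omega)\,(\omega\otimes\omega+\beta I). \]
Let $\mu=\theta\cdot\omega$ and $J_\omega=J-(J\cdot\omega)\omega$. The matrix $B_j$ acts on $(1,\theta)^T$ as $1-j\mu\ge0$, and on the range of $\Pi_0(\theta)$ as $-j\mu$. With $c_\nu=(256\pi^2\nu^3)^{-1}$ and $c_\epsilon=(128\pi^2\epsilon^3)^{-1}$ we obtain
\begin{align*}
(\cA f)^a(\theta)&=-c_\nu\int_{S^2}(1-\mu)^2(\mu^2+\beta)(M+J\cdot\omega)f^a(\omega)\,d\omega-c_\epsilon\int_{S^2}(\theta\cdot J_\omega)(\theta\cdot f^v(\omega))\,d\omega,\\
(\cA f)^v(\theta)&=c_\nu\int_{S^2}|\mu|^3(\omega-\mu\theta)(M+J\cdot\omega)f^a(\omega)\,d\omega.
\end{align*}
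The kernels are bounded, so $\cA$ is compact and $r(\cA)\lesssim|U|$. The inequality in \eqref{struct} is now clear. The identity in \eqref{struct} holds because $B_j|B_j|$ and $B_j^2$ agree on $(1,\theta)^T$.

Write the formulas above as $\cA(f^a,f^v)=(\cA_{11}f^a+\cA_{12}f^v,\ \cA_{21}f^a)$. By the Funk--Hecke formula, the kernel $(1-\mu)^2(\mu^2+\beta)$ acts on spherical harmonics of degree $n$ as multiplication by $2\pi k_n$. Here $k_n$ is its integral over $[-1,1]$ against the $n$th Legendre polynomial:
\[ k_0=\tfrac8{15}(2+5\beta),\qquad k_3=-\tfrac8{35},\qquad k_4=\tfrac{16}{315},\qquad k_n=0\quad(n\ge5). \]
If $J=0$, then $\cA_{12}=0$, and the nonzero eigenvalues of $\cA$ are among the numbers $-2\pi c_\nu Mk_n$, each of which is an eigenvalue. If also $\beta\ge0$, the kernel is nonnegative, so $|k_n|\le k_0$. This gives \eqref{gammaM}.

For general $U$, rotate the coordinates so that $J=|J|e_3$. Consider the spherical harmonics $Y_3=(\omega_1+i\omega_2)^3$ and $Y_4=\omega_3Y_3$. The function $\omega_3Y_4-\frac19Y_3$ is a spherical harmonic of degree five. So $\cA_{11}$ preserves the span of $Y_3$ and $Y_4$, and acts there by the matrix
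\[ -2\pi c_\nu\begin{pmatrix}k_3M&k_3|J|/9\\ k_4|J|&k_4M\end{pmatrix}. \]
Its trace is a nonzero multiple of $M$, and its determinant is a nonzero multiple of $M^2-|J|^2/9$. For $U\neq0$ it therefore has an eigenvalue $\lambda$ with $|\lambda|\ge c|U|$. Let $\varphi$ be a corresponding eigenvector.

The operators $\cA_{12}$ and $\cA_{21}$ commute with rotations about $e_3$, so $\cA_{12}\cA_{21}\varphi$ has azimuthal wave number three. It is also a polynomial of degree at most two in $\theta$, and hence it vanishes. Thus $(\varphi,\lambda^{-1}\cA_{21}\varphi)$ is an eigenvector of $\cA$ with eigenvalue $\lambda$, and $r(\cA)\ge c|U|$. \qed

\begin{thebibliography}{99}

\bibitem{BPW} G. van Baalen, N. Popovi\'c and C. E. Wayne, \emph{Long tails in the long-time asymptotics of quasi-linear hyperbolic-parabolic systems of conservation laws}, SIAM J. Math. Anal. 39 (2008), 1951--1977.

\bibitem{BM} L. Brandolese and Y. Meyer, \emph{On the instantaneous spreading for the Navier--Stokes system in the whole space}, ESAIM Control Optim. Calc. Var. 8 (2002), 273--285.

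\bibitem{DHM} R. A. DeVore, R. Howard and C. Micchelli, \emph{Optimal nonlinear approximation}, Manuscripta Math. 63 (1989), 469--478.

\bibitem{ED} M. H. Ernst and J. R. Dorfman, \emph{Nonanalytic dispersion relations for classical fluids II. The general fluid}, J. Stat. Phys. 12 (1975), 311--359.

\bibitem{GW1} Th. Gallay and C. E. Wayne, \emph{Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^2$}, Arch. Ration. Mech. Anal. 163 (2002), 209--258.

\bibitem{GW2} Th. Gallay and C. E. Wayne, \emph{Long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^3$}, Phil. Trans. R. Soc. Lond. A 360 (2002), 2155--2188.

\bibitem{GWW} R. Goh, C. E. Wayne and R. Welter, \emph{Asymptotic approximation of a modified compressible Navier--Stokes system}, arXiv preprint, December 2020.

\bibitem{HZ} D. Hoff and K. Zumbrun, \emph{Multi-dimensional diffusion waves for the Navier--Stokes equations of compressible flow}, Indiana Univ. Math. J. 44 (1995), 603--676.

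\bibitem{KO} Y. Kagei and M. Okita, \emph{Asymptotic profiles for the compressible Navier--Stokes equations in the whole space}, J. Math. Anal. Appl. 445 (2017), 297--317.

\bibitem{Ka} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, thesis, Kyoto University, 1983.

\bibitem{Ko} K. Koike, \emph{Time-asymptotic expansion with pointwise remainder estimates for 1D viscous compressible flow}, Arch. Ration. Mech. Anal. 247 (2023).

\bibitem{LSWX} R. Li, X. Song, G. Wang and L. Xu, \emph{Limiting pointwise decay for the compressible isentropic Navier--Stokes equations}, arXiv:2609.11707.

\bibitem{MN} A. Matsumura and T. Nishida, \emph{The initial value problem for the equations of motion of compressible viscous and heat-conductive fluids}, Proc. Japan Acad. Ser. A 55 (1979), 337--342.

\bibitem{Sch} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 88 (1985), 209--222.

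\bibitem{W} C. E. Wayne, \emph{Invariant manifolds for parabolic partial differential equations on unbounded domains}, Arch. Ration. Mech. Anal. 138 (1997), 279--306.

\end{thebibliography}

\end{document}
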